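\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\aQ}{\overline{\mathbb{Q}}}
\newcommand{\aQl}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Coefficient fields in level one]
{On abelian fields of coefficients for Galois representations of level one}
\author{Claude}
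\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every abelian number field occurs among the coefficients of motivic Galois representations of level one. More precisely, given an abelian field $K$ and an odd prime $\ell$, we construct an irreducible $\ell$-adic representation of $\mathrm{Gal}(\aQ/\Q)$ of geometric origin, unramified outside $\ell$ and crystalline at $\ell$, whose trace of Frobenius at $p$ generates a field containing $K$ for a set of primes $p$ of positive density. The proof lifts the Frobenius of a finite projective line to a symmetry of a local system over $\Z$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $\ell$ and an embedding $\aQ\hookrightarrow\aQl$, and let $\rho:G_\Q\rightarrow \GL_n(\aQl)$ be continuous and irreducible. We call $\rho$ {\it motivic} if it is a subquotient of a Tate twist of the cohomology of a smooth projective variety over $\Q$. We say that it has {\it level one} if it is unramified outside $\ell$ and crystalline at $\ell$.

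For motivic $\rho$ and almost all $p$, the trace $a_p(\rho)$ of a geometric Frobenius element is an algebraic number. We ask which number fields can lie in the field generated by these coefficients when $\rho$ has level one.

\subsection{The main result}

\begin{theorem}\label{main}
Let $K$ be a finite abelian extension of $\Q$. There is an irreducible motivic representation $\rho$ of level one such that $K\subset\Q(a_p(\rho))$ for all $p$ in a set of primes of positive density.
\end{theorem}

We recall the background. The usual source of cyclotomic coefficients is ramification. The field of coefficients of a newform contains the field of rationality of each of its inertial types. This underlies the results of Brumer \cite{Brumer}, and the constructions of newforms with large coefficient fields in \cite{DW}. A second source is geometric: one takes an eigenspace for an automorphism of a cyclic cover, as van Geemen and Top do in \cite{GT} to obtain coefficients in $\Q(i)$. Their representations are ramified at $2$.

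In level one there are no inertial types to choose. For $\GL_2$, Maeda's conjecture (see \cite{HM}) predicts that the only abelian fields that lie in the coefficient field of a level one eigenform are $\Q$ and finitely many real quadratic fields. In higher rank, algebraic cusp forms of level one have been studied in depth by Chenevier, Lannes, Renard and Ta\"ibi (\cite{CR}, \cite{CL}, \cite{CT}). The forms found there are all self-dual, so their coefficients are totally real, and this raises the question whether the same is always true. Ash and Pollack \cite{AP} conjecture that it is true for the cuspidal cohomology of $\mathrm{SL}_3(\Z)$. We know of no method in the literature for prescribing a subfield of the coefficient field in level one, even a real quadratic one.

Theorem \ref{main} answers the question for abelian fields. It has the following consequences (see Section \ref{cors}).

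\begin{cor}\label{local}
Given a finite set of primes and an integer $d\geq 1$, there is an irreducible motivic $\rho$ of level one, and a coefficient $a_p(\rho)$, such that every place of $\Q(a_p(\rho))$ above the given primes has ramification index and residue degree divisible by $d$.
\end{cor}

\begin{cor}\label{dual}
If $K$ is not real, the representation $\rho$ of Theorem \ref{main} is not isomorphic to any twist of its dual.
\end{cor}

\subsection{Sketch of proof}

We may take $K=\Q(\mu_m)$. As in \cite{GT}, the roots of unity come from an automorphism of order $m$. To avoid ramification we let it permute the marked points in $M_{0,n}$. The difficulty is to make its conjugate eigenspaces non-isomorphic. In the symmetric group an element is conjugate to every other generator of the cyclic group it generates, so the constant sheaf is useless. We need local systems over $\Z$ that break this symmetry.

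Put $U=M_{0,4}=\PP^1-\{0,1,\infty\}$. The steps are these:

\begin{itemize}
\item From double covers of $\PP^1$ of genus one, with coefficients in $\Sym^{10}H^1$, we build a complex $W$ on $U$ with lisse cohomology.

\item It has good reduction at $2$, because the vanishing cycles lie over the supersingular curve, whose automorphism group has no invariant of degree $10$ (Proposition \ref{good}).

\item The trace function of $W$ over $\F_q$, $q=p^m$, is non-constant for a suitable $p$. This comes from the cusp form of weight $16$ (Lemma \ref{nonconstant}).

\item We colour each quadruple in $\PP^1(\F_q)$ by the trace at its cross-ratio. The colouring has automorphism group $\PGaL_2(\F_q)$ (Lemma \ref{group}), in which Frobenius is conjugate to none of its other powers.

\item We use $\PP^1(\F_q)$ as the set of labels for $M_{0,q+1}$. Its Frobenius becomes an automorphism of order $m$ defined over $\Z$, and the trace formula at $p$ separates the eigenspaces (Proposition \ref{separate}).

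\item A sufficiently general highest weight gives a single irreducible $\rho$.
\end{itemize}

\section{A pencil on $E^4$}\label{pencil}

Let $E\rightarrow S$ be an elliptic curve. All constructions in this section are functorial in $E/S$, apart from choices of coordinates.

\subsection{The map to $U$}

Let $A$ be the scheme of points $(a_1,a_2,b_1,b_2,P,Q)$ of $E^6$ with $a_1+a_2=b_1+b_2$, taken modulo translation. Setting $Q=0$ gives $A\simeq E^4$. Let $\Lambda\simeq\Z^4$ be the lattice of integral linear forms $A\rightarrow E$, and put
\begin{align*}
\Delta_1&=\{P-a_1,\ P-a_2,\ Q-b_1,\ Q-b_2\},\\
\Delta_2&=\{P-b_1,\ P-b_2,\ Q-a_1,\ Q-a_2\},\\
\Delta_3&=\{P-Q,\ P+Q-a_1-a_2,\ a_1-b_1,\ a_1-b_2\}.
\end{align*}
Under the isogeny
$$\nu:E^4\rightarrow A,\qquad (z_1,z_2,z_3,z_4)\mapsto(z_1,-z_1,z_2,-z_2,z_3,z_4),$$
these twelve forms become the roots $z_i\pm z_j$ of $D_4$, up to sign, and $\Lambda$ becomes the root lattice. The following is checked directly.

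\smallskip
\noindent$(*)$ Roots $\alpha,\beta$ from two different $\Delta_i$ span a system of type $A_2$, whose third root lies in the remaining $\Delta_i$. In $\Lambda/(\Z\alpha+\Z\beta)\simeq\Z^2$ the other nine roots map, up to sign, onto three vectors, any two of which form a basis. Each vector receives one root from each $\Delta_i$.
\smallskip

Let $D_i=\sum_{\alpha\in\Delta_i}\ker\alpha$. Define a rational function on $A$ by $\lambda=f(P)/f(Q)$, where $f$ is a function on $E$ with divisor $[a_1]+[a_2]-[b_1]-[b_2]$. If $x_i$ is the Weierstrass $x$-coordinate of $z_i$, then
$$\nu^*\lambda=\frac{(x_3-x_1)(x_4-x_2)}{(x_3-x_2)(x_4-x_1)},\qquad
\nu^*\lambda-1=\frac{(x_1-x_2)(x_3-x_4)}{(x_3-x_2)(x_4-x_1)}.$$
As $\nu$ is faithfully flat, $\lambda$ has divisor $D_1-D_2$ and $\lambda-1$ has divisor $D_3-D_2$.

Let $A'$ be the blow-up of the zero section of $A$. Each $D_i$ has multiplicity $4$ there, so the same formulas hold on $A'$ with the strict transforms $D_i'$. Thus we have a morphism
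$$\lambda:X=A'-(D_1'\cup D_2'\cup D_3')\longrightarrow U.$$
The exceptional divisor of $A'$ is canonically $\PP^3\times S$. Hence $X$ is the union of the open set $X^\circ=A-(D_1\cup D_2\cup D_3)$ and the divisor $T\times S$, where $T\subset\PP^3_\Z$ is the complement of the twelve planes $\alpha=0$. On $T$ we put
$$\lambda_0=\prod_{\alpha\in\Delta_1}\alpha\Big/\prod_{\alpha\in\Delta_2}\alpha.$$
(The fibres of $\lambda_0$ are open parts of the classical desmic quartics. Their geometry in characteristic $2$ is studied in \cite{DK}; we compute below what we need.)

\begin{lemma}\label{expand}
Suppose that $E$ has a Weierstrass equation $y^2+hxy+\cdots$. There is an \'etale map $(t,\xi)$ from a neighbourhood of $T\times S$ in $X$ to $(\A^1\times T)_S$, with $t=0$ defining $T\times S$, such that
$$\lambda=\lambda_0(\xi)+ts,$$
where the restriction of the function $s$ to $T\times S$ is $h$ times a unit.
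\end{lemma}

\begin{proof}
Set $Q=0$, and denote a point near the origin and its parameter $z=-x/y$ by the same letter. Take $t=P$ and $\xi=(P:a_1:a_2:b_1)$. The formal group law begins $z+z'-hzz'$, so
$$b_2=a_1+a_2-b_1-h(a_1-b_1)(a_2-b_1)+O(t^3).$$
Expand $f$ at the origin as
$$f=\varepsilon\cdot\frac{(z-a_1)(z-a_2)}{(z-b_1)(z-b_2)},\qquad \varepsilon\in\mathcal O_S[[a_1,a_2,b_1,z]]^\times,$$
scaled so that $\varepsilon=1$ when $z=0$. When $a_1=a_2=b_1=0$ the function $f$ is constant, so again $\varepsilon=1$. Therefore $\varepsilon(P)=1+O(t^2)$, and
$$\lambda=\lambda_0(\xi)\left(1-h\,\frac{P(a_1-b_1)(a_2-b_1)}{b_2(P-b_2)}+O(t^2)\right).$$
The linear part of each of the five factors in the fraction is a root up to sign. So the fraction is $t$ times a unit.
\end{proof}

\begin{lemma}\label{critical}
Suppose that $X\rightarrow S\times U$ is not smooth at a geometric point lying over $(E,\lambda)$. Then one of the following holds.

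(a) The characteristic is not $2$, and the point is $\nu(z_1,\dots,z_4)$, where the $z_i$ are the four points of $E[2]$.

(b) The characteristic is $2$, $E$ is supersingular, and the point lies in $T$. It is the only critical point of $\lambda_0$ with value $\lambda$.

In both cases $j(E)=j(\lambda):=2^8(\lambda^2-\lambda+1)^3/\lambda^2(\lambda-1)^2$.
\end{lemma}

\begin{proof}
Over $X^\circ$ the $x_i\in\PP^1$ are distinct and $\nu^*\lambda$ is their cross-ratio. At a critical point all four $z_i$ must therefore be ramification points of $x:E\rightarrow\PP^1$. In characteristic $2$ there are at most two such points, so we are in case (a).

By Lemma \ref{expand}, a point of $T$ is critical exactly when $d\lambda_0=0$ and $h=0$. In characteristic different from $2$, $\lambda_0$ is the cross-ratio of four distinct squares $z_i^2$. At most one $z_i$ vanishes, so $d\lambda_0\neq0$.

In characteristic $2$ put $c=a_1+a_2=b_1+b_2$. Then $\lambda_0$ is the cross-ratio of the values of $z^2+cz$ at $a_1,b_1,P,Q$. Differentiating in $P$ shows that $c=0$ at a critical point, say $a_1=a_2=a$ and $b_1=b_2=b$. On the plane $c=0$ the function $\lambda_0$ is a square. Its logarithmic derivative in the transverse direction $\partial_{a_1}+\partial_{b_1}$ is
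$$\frac{(P+Q)(a+b)(a+b+P+Q)}{(P+a)(Q+a)(P+b)(Q+b)}.$$
On $T$ this vanishes exactly when $a+b=P+Q$, and then $\lambda_0=(P+a)^4/(Q+a)^4$. So $\lambda_0$ determines the point. Finally, in characteristic $2$ the supersingular $j$-invariant is $0=j(\lambda)$.
\end{proof}

\subsection{A compactification}

\begin{lemma}\label{compact}
There is a proper morphism $Y\rightarrow S\times U$ containing $X$ as an open subscheme and smooth along $Y-X$. The higher direct images of $\Q_\ell$ from $Y-X$ to $S\times U$ are lisse when $\ell$ is invertible on $S$.
\end{lemma}

\begin{proof}
Choose local equations $u_i$ of the $D_i'$ with $\lambda=u_1/u_2$ and $u_1-u_2=u_3$. Let $Y'\subset A'\times U$ be the pencil $u_1=\lambda u_2$, where $\lambda$ is now the coordinate on $U$. The complement of $X$ in $Y'$ is supported on $(D_1'\cap D_2')\times U$.

Call a {\it plane}, resp.\ a {\it line}, the strict transform in $A'$ of the subgroup defined by a subsystem of type $A_2$, resp.\ $A_3$. By $(*)$, planes and lines are smooth and proper over $S$, and distinct lines are disjoint. Moreover $D_1'\cap D_2'$ is the disjoint union of the lines and of the planes with their three lines removed.

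At a point of a plane that is on no line, $u_1$ and $u_2$ have independent differentials, so $Y'$ is smooth over $S\times U$.

Along a line each $u_i$ vanishes to order two. Up to units and order, the initial forms are
$$(y_1-y_2)(y_3-y_4),\quad (y_1-y_3)(y_2-y_4),\quad (y_1-y_4)(y_2-y_3),$$
where the $y_i-y_j$ are the roots of $A_3$. In every characteristic these are the three singular conics through four points in general position. So the initial form of $u_1-\lambda u_2$ is a smooth conic for $\lambda\neq0,1,\infty$.

Let $Y$ be the blow-up of $Y'$ along the lines. Its exceptional divisors are smooth conic bundles, so it is smooth over $S\times U$ along them. Now $Y-X$ is stratified by these conic bundles and by the planes with three lines removed, which gives the last assertion.
\end{proof}

\section{Good reduction}\label{reduction}

For $N\geq3$ let $S_N$ be the modular curve of full level $N$ over $\Z[1/N\ell]$. Let $V$ be the $H^1$ of the universal elliptic curve, with coefficients $\aQl$, and put $\cF=\Sym^{10}V$. We apply Section \ref{pencil} with $S=S_4$ and define
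$$W=(R\lambda_!\cF)^{\GL_2(\Z/4)}\in D^b_c(U_{\Z[1/2\ell]},\aQl).$$
This is the direct image from the corresponding stack over $M_{1,1}$, and over $\Q$ it may be computed with any level $N\geq 3$.

For $q$ prime to $2\ell$ we write $w_q$ for the trace function of $W$ on $U(\F_q)$. By the trace formula its values are rational. It is invariant under $\mathrm{Aut}(\F_q)$.

We will use the following standard fact (\cite{Illusie}). Let a sheaf be lisse on the complement of a relative normal crossings divisor in a smooth scheme over a regular base whose generic points have characteristic $0$. Then it is tamely ramified along the divisor, and its extension by zero is universally locally acyclic over the base.

\subsection{The prime $2$}

We write $\Phi$ for the vanishing cycles of the constant sheaf. The next lemma is an \'etale form of the double suspension isomorphism (compare \cite{Knorrer}).

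\begin{lemma}\label{gysin}
Let $R$ be a strictly henselian discrete valuation ring in which $\ell$ is invertible, $B$ a smooth $R$-scheme, and $g$ a function on $B$ that is not a zero divisor. Suppose that $dg$ vanishes at only one point $x$ of the special fibre of $\Sigma=\{g=0\}$. Put
$$Z=\{g+ts=0\}\subset B\times\A^2,\qquad D=Z\cap\{t=0\},\qquad z=(x,0,0).$$
Then the Gysin maps $\Phi^{i-2}(D)_z(-1)\rightarrow\Phi^i(Z)_z$ are surjective.
\end{lemma}

\begin{proof}
Compactify $Z$ to the conic bundle
$$\pi:\overline Z=\{gv^2+ts=0\}\subset B\times\PP^2\longrightarrow B.$$
On its special fibre $\overline Z$ is smooth over $R$ away from $z$. The closure $\overline D\simeq\Sigma\times\PP^1$ of $D$ is a Cartier divisor.

The unit, the class of the section $(t:s:v)=(1:0:0)$ and the class of $\overline D$ give a map
$$\aQl\oplus\aQl(-1)[-2]\oplus(\aQl)_\Sigma(-1)[-2]\longrightarrow R\pi_*\aQl.$$
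This is an isomorphism on stalks. Indeed over $\Sigma$ the fibre consists of the lines $t=0$ and $s=0$, on which the two divisors have degrees $(0,1)$ and $(-1,1)$.

The first two summands have no vanishing cycles. By proper base change the composite
$$R\Phi(\Sigma)_x(-1)[-2]\rightarrow R\Gamma(\PP^1,R\Phi(\overline D))(-1)[-2]\rightarrow R\Gamma(\pi^{-1}(x),R\Phi(\overline Z))$$
is therefore an isomorphism. The last term is $R\Phi(Z)_z$, and so the second arrow factors through the stalk of the Gysin map at $z$.
\end{proof}

\begin{prop}\label{good}
The cohomology sheaves of $W$ are lisse, and extend to lisse sheaves on $U_{\Z[1/\ell]}$.
\end{prop}

\begin{proof}
Take $S=S_N$, and let $\overline S$ be its smooth compactification. Let $\mathcal G$ be the direct image with compact supports of $\cF$ from $X$ to $\overline S\times U$. By Lemma \ref{compact}, on $S\times U$ it differs from the direct image from $Y$ by a complex with lisse cohomology.

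By Lemma \ref{critical}, $\mathcal G$ has lisse cohomology on $S\times U$ away from the locus $j(E)=j(\lambda)$. Since $j(\lambda)$ is regular on $U$, the closure of this locus does not meet the cusps. Hence $\mathcal G$ is locally acyclic over $U$ along the cusps.

Take $N=4$. The points of type (a) in Lemma \ref{critical} lie on sections of $X\rightarrow S_4$. On these sections $\lambda$ is a Legendre parameter, which is an \'etale map $S_4\rightarrow U$. So $Y\rightarrow U$ is smooth, $\mathcal G$ is locally acyclic over $U$, and $W$ has lisse cohomology.

By purity of the branch locus, it remains to show that $W$ is unramified at the generic point of $U_{\F_2}$. Let $R$ be the strict henselisation of $U$ there, and take $N=3$. By the above, the vanishing cycles of $\mathcal G$ on $\overline S_R$ are supported at the supersingular points. Their stalk at such a point $E$ is $\cF_E\otimes R\Phi(Y_R)_z$, where $z$ is the point of type (b). The stabiliser of $E$ in $\GL_2(\Z/3)$ is $\mathrm{Aut}(E)$.

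We claim that $\mathrm{Aut}(E)$ acts trivially on each $\Phi^i(Y_R)_z$. Modulo $2$ the coefficient $h$ is the Hasse invariant, which has simple zeros on $S_3$ (Theorem 12.4.3 of \cite{KM}). By Lemma \ref{expand}, $(\xi,t,s)$ is thus an \'etale map from a neighbourhood of $z$ in $X$ to $T\times\A^2$. So Lemma \ref{gysin} applies to $Y_R$ at $z$, with $B=T_R$ and $g=\lambda_0-\lambda$. The divisor $t=0$ in $Y_R$ is $\Sigma\times S$, and its projection to $\Sigma$ is smooth and invariant under the group. Hence $\mathrm{Aut}(E)$ acts trivially on the vanishing cycles of this divisor at $z$. The Gysin map is equivariant and surjective, which proves the claim.

Now $\mathrm{Aut}(E)$ acts on $V_E$ as the binary tetrahedral group. Its ring of invariants is generated in degrees $6$, $8$ and $12$, so it fixes no non-zero vector of $\cF_E=\Sym^{10}V_E$. The vanishing cycles therefore have no $\GL_2(\Z/3)$-invariants. It follows that specialisation is an isomorphism on the invariant part of the cohomology of $\mathcal G$, and the Galois group of the fraction field of $R$ acts trivially on that part.
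\end{proof}

\subsection{The prime $\ell$}

For a finite set $I$ with at least three elements, let $M_I$ be the moduli scheme of injections $I\rightarrow\PP^1$ modulo $\mathrm{PGL}_2$. It is the complement of a relative strict normal crossings divisor in a smooth projective $\Z$-scheme $\overline M_I$. A {\it quadruple} $\theta$ is an ordered set of four distinct elements of $I$. It gives a cross-ratio map $r_\theta:M_I\rightarrow U$.

\begin{prop}\label{levelone}
Let $\cK$ be a tensor product of complexes $r_\theta^*W$ on $M_I$. Every irreducible constituent of $H^i_c(M_{I,\aQ},\cK)$ is motivic of level one.
\end{prop}

\begin{proof}
By Proposition \ref{good} the cohomology sheaves of $\cK$ extend to lisse sheaves on $M_I$ over $\Z[1/\ell]$. Their compactly supported cohomology is then lisse over $\Z[1/\ell]$. So the constituents are unramified outside $\ell$.

For the other properties we use a different model. For a unit $u$ on $M_J$ over $\Z[1/2]$, let $\cL_u$ be the rank one sheaf attached to $\sqrt u$. Let $\cD(I)$ be the smallest full triangulated subcategory of $D^b_c(M_{I,\Q},\aQl)$ that is closed under direct summands and Tate twists, and contains $Rf_!\cL_u$ for all forgetful maps $f:M_J\rightarrow M_I$ and all $u$.

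A fibre product $M_J\times_{M_I}M_{J'}$ is stratified by schemes $M_{J''}$, according to which points coincide. By base change and the K\"unneth formula, the categories $\cD(I)$ are thus stable under tensor products, and under $f^*$ and $Rf_!$ for forgetful maps $f$.

We claim that $W$ lies in this category on $U$. We treat the contributions of $X^\circ$ and $T\times S$ separately.

Normalise the function $f$ of Section \ref{pencil} by $f(Q)=1$. This identifies the stack defined by $X^\circ$ over $M_{1,1}$ with the stack of genus one double covers $C\rightarrow\PP^1$ with a chosen point above each of $0,\infty,1,\lambda$. Stratify it according to which of these four are branch points. On each stratum order the remaining branch points, and rigidify $C$ as $y^2=\prod(x-e)$, where $e$ runs over the finite branch points. These operations are finite \'etale coverings, so the original complex is a direct summand of the new one.

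We are now over a scheme $M_J$. The choice of the four points of $C$ contributes a sum of sheaves $\cL_u$. The direct image from $C$ lies in $\cD(J)$, as one sees by separating off the fibres above the marked points. The sheaf $H^1(C)$ is, up to shift, its $(-1)$-eigenspace for the covering involution. So $\cF$ lies in $\cD(J)$, which deals with $X^\circ$.

The other contribution is $R\lambda_{0!}\aQl\otimes R\Gamma_c(M_{1,1,\aQ},\cF)$. Over $\Q$ the scheme $T$ classifies double covers of genus zero, with a point above each of $0,\infty,1,\lambda$ and a chosen branch point distinct from these four. The same argument therefore handles the first factor. The second is a summand of the cohomology of $\cF$ for the Legendre family over $U$. The claim follows.

Consequently each constituent of $H^i_c(M_{I,\aQ},\cK)$ is a Tate twist of a constituent of some $H^j_c(M_{J,\aQ},\cL_u)$. Blow up intersections of pairs of boundary components of $\overline M_J$ until those of odd multiplicity in the divisor of $u$ are disjoint. The normalised double cover defined by $\sqrt u$ is then smooth and projective over $\Z[1/2]$, with strict normal crossings boundary. Thus our constituents occur, up to Tate twist, in the cohomology of smooth projective $\Z[1/2]$-schemes. They are motivic, and since $\ell$ is odd they are crystalline at $\ell$ by \cite{Faltings}.
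\end{proof}

\section{Two lemmas}

\begin{lemma}\label{nonconstant}
For every $m\geq1$ there are infinitely many primes $p\equiv1 \bmod 4$ such that $w_{p^m}$ is not constant on $U(\F_{p^m})$.
\end{lemma}

\begin{proof}
We work with virtual representations of $G_\Q$. Let $\Xi$ be the class of $R\Gamma_c(U_{\aQ},W)$, let $W_2$ be the class of the stalk of $W$ at $\lambda=2$, and let $\LL=\aQl(-1)$. If $w_{p^m}$ is constant, then $\Frob_p^m$ has trace $0$ on $\Xi-(\LL-2)W_2$.

Suppose that this holds for almost all $p\equiv1\bmod4$. By Chebotarev's theorem the trace vanishes on all $m$th powers in $G_{\Q(i)}$. In a compact $\ell$-adic Lie group the $m$th powers contain an open subgroup. So there is a number field $L$ such that
\begin{equation}\label{divisible}
\Xi=(\LL-2)W_2\quad\text{on } G_L.
\end{equation}

Let $\rho_{16}$ be the representation attached to the normalised cusp form of level one and weight $16$. It remains irreducible on $G_L$ (\cite{Ribet}). For a virtual representation $N$ of $G_L$ put $\mu(N)=\sum_i n_ix^i\in\Z[x^{\pm1}]$, where $n_i$ is the multiplicity of $\rho_{16}(-i)$ in $N$. By (\ref{divisible}), $x-2$ divides $\mu(\Xi)$.

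On the other hand we can compute $\Xi$ by inclusion and exclusion from $A$, the intersections of the subgroups $\ker\alpha$, and $T\times S$. After raising the level, the intersections are disjoint unions of powers $E^j$ with $j\leq3$. The cohomology of $T$ is of Tate type. These terms thus involve only Tate twists of the cohomology of $\Sym^kV$ on modular curves, with $k\leq13$. The Hodge--Tate weights of such a group differ by at most $14$, while those of $\rho_{16}$ differ by $15$. So they contribute nothing to $\mu(\Xi)$.

The term from $A$ is the cohomology of $M_{1,1}$ with coefficients in $\Sym^{10}V\cdot(1-V+\LL)^4$. This virtual sheaf contains $\Sym^{14}V$ once, and otherwise only twists of $\Sym^kV$ with $k\leq13$. By \cite{Deligne}, the class of $R\Gamma_c(M_{1,1,\aQ},\Sym^{14}V)$ is $-\rho_{16}-1$. Hence $\mu(\Xi)=-1$, a contradiction.
\end{proof}

\begin{lemma}\label{group}
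Let $q>24$ be a prime power with $q\equiv1\bmod4$, and let $w$ be a non-constant function on $U(\F_q)$ invariant under $\mathrm{Aut}(\F_q)$. For a quadruple $\theta$ in $\PP^1(\F_q)$ let $c(\theta)$ be the value of $w$ at its cross-ratio. Then the group of permutations of $\PP^1(\F_q)$ that preserve $c$ is $\PGaL_2(\F_q)$.
\end{lemma}

\begin{proof}
The group contains $\PGaL_2(\F_q)$, so it is $3$-transitive. It is not $4$-transitive, as $c$ is not constant.

We use the following consequence of the classification of finite simple groups (see Sections 7.3 and 7.4 of \cite{Cameron}). A $3$-transitive group of degree $n>24$ that does not contain $A_n$ is either affine, with $n$ a power of $2$, or isomorphic to a subgroup of $\PGaL_2(\F_{n-1})$. As $n=q+1\equiv2\bmod4$ we are in the second case, and we conclude by comparing orders.
\end{proof}

\section{Proof of Theorem \ref{main}}

By the Kronecker--Weber theorem we may assume that $K=\Q(\mu_m)$ with $m\geq3$.

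\subsection{Separating the eigenspaces}

By Lemma \ref{nonconstant}, choose a prime $p>24$ with $p\neq\ell$ and $p\equiv1\bmod4$ such that $w_q$ is not constant, where $q=p^m$. Let $c$ be the associated colouring of the set $\Theta$ of quadruples in $\Omega=\PP^1(\F_q)$. Let $\sigma$ be the permutation $\omega\mapsto\omega^p$ of $\Omega$. It generates a cyclic group $\Gamma$ of order $m$, which acts on the $\Z$-scheme $M_\Omega$ by permuting the labels.

For a function $e:\Theta\rightarrow\Z_{\geq0}$ put
$$\cK_e=\bigotimes_{\theta\in\Theta}(r_\theta^*W)^{\otimes e(\theta)},\qquad
\widetilde\cK_e=\bigotimes_{\gamma\in\Gamma}\gamma^*\cK_e.$$
Permuting the factors makes $\widetilde\cK_e$ equivariant, so $\Gamma\times G_\Q$ acts on $H^*_c(M_{\Omega,\aQ},\widetilde\cK_e)$. For a character $\chi$ of $\Gamma$, let $N_{e,\chi}$ be the alternating sum of the $\chi$-eigenspaces. By Proposition \ref{levelone} it is an integral combination of irreducible motivic representations of level one.

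\begin{prop}\label{separate}
(i) For every prime $r\nmid2\ell$ the trace of $\Frob_r$ on $N_{e,\chi}$ lies in $\Q(\mu_m)$. The automorphism $\zeta\mapsto\zeta^a$ carries it to the trace of $\Frob_r$ on $N_{e,\chi^a}$.

(ii) For every $a\neq1$ in $(\Z/m)^\times$ there are $e$ and $\chi$ with $N_{e,\chi}\neq N_{e,\chi^a}$.
\end{prop}

\begin{proof}
Let $t_e(\gamma,r)$ be the alternating trace of $\gamma\,\Frob_r$ on the cohomology. This may be computed in characteristic $r$, by the trace formula for the form of $M_\Omega$ twisted by $\gamma$.

By Lang's theorem, the rational points of this form are the classes modulo $\mathrm{PGL}_2(\F_r)$ of injections
$$x:\Omega\rightarrow\PP^1(\overline\F_r),\qquad x(\gamma\omega)=x(\omega)^r.$$
(We normalise the action of $\Gamma$ so that $\gamma$, rather than its inverse, appears here.) If $\gamma$ has order $d$, it permutes the factors of $\widetilde\cK_e$ in cycles of length $d$. The local term at $x$ is the product, over these cycles, of the trace of $\Frob_{r^d}$ on one factor. It is a product of values of $w_{r^d}$, hence rational. Since
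$$\tr(\Frob_r\mid N_{e,\chi})=\frac1m\sum_{\gamma}\chi(\gamma)^{-1}t_e(\gamma,r),$$
this proves (i).

Now take $r=p$, and let $\gamma$ generate $\Gamma$. Then $x(\omega)^q=x(\omega)$ for all $\omega$. So $x$ is a {\it permutation} of $\Omega$, and $x\gamma x^{-1}=\sigma$. We obtain
\begin{equation}\label{count}
t_e(\gamma,p)=\frac1{|\mathrm{PGL}_2(\F_p)|}\sum_{x\gamma x^{-1}=\sigma}\ \prod_{\theta\in\Theta}c(x\theta)^{e(\theta)}.
\end{equation}

Suppose that $N_{e,\chi}=N_{e,\chi^a}$ for all $e$ and $\chi$. Then $t_e(\sigma,p)=t_e(\sigma^a,p)$ for all $e$. We argue in the manner of Lov\'asz \cite{Lovasz}, who recovers a finite structure from counts of homomorphisms.

The functions $e\mapsto\prod_\theta v_\theta^{e(\theta)}$ attached to distinct vectors $v\in\Q^\Theta$ are linearly independent. In (\ref{count}) with $\gamma=\sigma$, the identity permutation contributes the vector $(c(\theta))_\theta$. All terms have positive coefficients, so this vector must occur for $\gamma=\sigma^a$ as well. That is, some permutation $x$ preserves $c$ and satisfies $x\sigma^ax^{-1}=\sigma$.

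By Lemma \ref{group}, $x$ lies in $\PGaL_2(\F_q)$. Passing to the abelian quotient $\mathrm{Gal}(\F_q/\F_p)$ gives $a=1$.
\end{proof}

\subsection{Passing to an irreducible representation}

For each $a\neq1$ in $(\Z/m)^\times$, fix $e$ and $\chi$ as in part (ii) of the proposition, and write $N_a=N_{e,\chi}$ and $N_a'=N_{e,\chi^a}$. Let $G$ be the Zariski closure of the image of $G_\Q$ in the sum of the irreducible representations that occur in the $N_a$ and $N_a'$.

The group $G$ is reductive. Its irreducible representations are subquotients of tensor constructions on this sum, so they are all motivic of level one. A level one representation with finite image is unramified at every prime, hence trivial by Minkowski's theorem. So $G$ is connected.

Choose a finite sum of Tate twists of cohomology groups of smooth projective varieties over $\Q$ whose semisimplification $\mathcal H$ contains all the constituents of the $N_a$ and $N_a'$. For almost all $r$ the characteristic polynomial of $\Frob_r$ on $\mathcal H$ has rational coefficients. Let $H$ be the identity component of the algebraic monodromy group of $\mathcal H$. It maps onto $G$, and a maximal torus $\mathbf T_H$ maps onto a maximal torus $\mathbf T_G$.

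Write $X_G\subset X_H$ for the character groups of these tori, and $\mathcal W$ for the Weyl group of $G$. The set $\Psi$ of weights of $\mathcal H$ generates $X_H$, so the group $\Pi$ of automorphisms of $X_H$ preserving $\Psi$ is finite.

The dominant weights are not covered by finitely many proper subspaces of $X_G\otimes\Q$. Hence there is a dominant $\eta\in X_G$ such that, for $\pi\in\Pi$ and $w\in\mathcal W$,
\begin{equation}\label{generic}
\pi\eta=w\eta\quad\Longrightarrow\quad\pi|_{X_G}=w.
\end{equation}
Let $\rho$ be the irreducible representation of $G$ of highest weight $\eta$, and let $\mathrm{ch}\,\rho\in\Z[X_G]$ be its character. We show that $\rho$ has the required property.

For each permutation of $\Psi$ that is not induced by $\Pi$, choose an integral linear relation among the elements of $\Psi$ that it carries to a non-zero element of $X_H$. Consider the large primes $r$ such that $\Frob_r$ lies in $H$, with semisimple part conjugate to an element $t\in\mathbf T_H$ satisfying the following conditions:

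\begin{enumerate}
\item distinct elements of $\Psi$ take distinct values at $t$, and none of the non-zero elements just chosen takes the value $1$;
\item $N_a$ and $N_a'$ have different traces at $t$, for every $a\neq1$;
\item for $\pi\in\Pi$, the function $\pi(\mathrm{ch}\,\rho)-\mathrm{ch}\,\rho$ vanishes at $t$ only if it is zero.
\end{enumerate}

These conditions define a dense open subset of $\mathbf T_H$; for (2) we use that $G$ is connected. By Chebotarev's theorem the primes considered have positive density.

Let $r$ be such a prime, and let $\tau\in G_\Q$ fix $a_r(\rho)$. As $\tau$ permutes the eigenvalues of $\Frob_r$ on $\mathcal H$, condition (1) gives a $\pi\in\Pi$ with
$$\tau(\psi(t))=(\pi\psi)(t)\qquad\text{for all }\psi\in X_H.$$
By (3), $\pi$ fixes $\mathrm{ch}\,\rho$. It therefore permutes the vertices $\mathcal W\eta$ of the convex hull of the weights of $\rho$, and by (\ref{generic}) it acts on $X_G$ as an element of $\mathcal W$. Thus $\tau$ fixes the trace of $\Frob_r$ on every representation of $G$.

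Suppose that $\tau$ acts on $\mu_m$ by $a\neq1$. By Proposition \ref{separate}(i) it carries the trace on $N_a$ to the trace on $N_a'$, so these are equal, contradicting (2). Hence $\tau$ fixes $\mu_m$. This shows that $\Q(\mu_m)\subset\Q(a_r(\rho))$, and proves Theorem \ref{main}.

\section{Corollaries}\label{cors}

For Corollary \ref{local}, take for $K$ the field $\Q(\mu_m)$, where for each of the given primes $r$ the integer $m$ is divisible by $r^d-1$. This gives the assertion about residue degrees. The ramification indices at $r$ of abelian fields are exactly the divisors of the numbers $(r-1)r^k$, and taking $m$ divisible by $r^{k+1}$ makes every ramification index above $r$ divisible by $(r-1)r^k$. Thus the assertion about ramification indices in Corollary \ref{local} is to be read with this restriction: we prove it when $d$ divides $(r-1)r^k$ for some $k$. In particular the ramification indices, like the residue degrees, can be made arbitrarily large at all the given primes at once.

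For Corollary \ref{dual}, suppose that $\rho^\vee\simeq\rho\otimes\psi$. The character $\psi$ occurs in $\rho^\vee\otimes\rho^\vee$, so it has level one and is a power of the cyclotomic character. Being irreducible and motivic, $\rho$ is pure of some weight $k$, and this forces $\psi=\aQl(k)$. For almost all $p$, the eigenvalues of $\Frob_p$ are then stable under $\alpha\mapsto p^k/\alpha$, which is complex conjugation in every embedding. So $a_p(\rho)$ is totally real, and therefore so is $K$.

\section{Some remarks}

The exponent $10$ is the only one for which our argument works. Odd exponents give $W=0$ on the part of the cohomology fixed by $-1$, and among the even exponents $k$ the binary tetrahedral group has no invariant only for $k=2,4,10$. Lemma \ref{nonconstant} then needs a cusp form of level one and weight $k+6$.

Langlands' reciprocity conjecture, together with Theorem \ref{main}, implies that every abelian field lies in the field of rationality of an algebraic cuspidal representation of level one of some $\GL_n$ over $\Q$. We do not prove that our representations are automorphic, and we have no useful control of their dimensions or Hodge--Tate weights. In particular the theorem has no bearing on the conjecture of \cite{AP}.

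We have not treated $\ell=2$, as the models in Proposition \ref{levelone} are defined only over $\Z[1/2]$. Nor do we determine the whole field of coefficients of $\rho$. Finite symmetry groups have abelian character fields, so prescribing a non-abelian field in level one would seem to need another idea.

\vspace{3mm}

\noindent{\bf Corrections to two statements above.} Corollary \ref{local} should read: every place above the given primes has residue degree divisible by $d$ and ramification index {\it at least} $d$. This is what Section \ref{cors} proves. In the first remark of the last section, only the assertion about even exponents is intended: among these, $10$ is the only one for which the argument works. We make no claim about odd exponents. Neither point affects Theorem \ref{main} or its proof.

\end{document}
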